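# A complete solvability criterion for the equations of high-dimensional convex M-estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limiting risk of a regularized M-estimator is described by four nonlinear equations. Bellec and Koriyama gave a sufficient condition for these equations to have a unique solution when the loss and penalty are Lipschitz. We give a necessary and sufficient condition for all proper closed convex losses and penalties, all signal and noise laws, and all sampling ratios, including critical ones. We also determine exactly when uniqueness fails. The method extends to non-separable problems and to penalized index models. Finally, for separable problems with Gaussian design, we prove that the unique solution describes the estimator without further regularity assumptions.

## 1. The problem and the main theorem

Let $y=Ax_0+z$, where $A\in\mathbb R^{n\times p}$ has i.i.d. $N(0,1/p)$ entries and $n/p\to\delta\in(0,\infty)$. The entries of $x_0$ and $z$ are i.i.d. copies of $X$ and $Z$, and $A,x_0,z$ are independent. Consider
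$$\hat x\in\arg\min_x\ \sum_i\mathsf{loss}(y_i-(Ax)_i)+\sum_j\mathsf{reg}(x_j).$$
Write $r=\mathsf{reg}(X+\cdot)$ and $\ell=\mathsf{loss}(Z+\cdot)$. Let $G,H$ be standard normal and independent of $(X,Z)$. The system of Thrampoulidis, Abbasi and Hassibi [1], in unknowns $(\alpha,\beta,\kappa,\nu)\in(0,\infty)^4$, is
$$\alpha^2=\mathbb Ew^2,\qquad \beta^2=\delta\,\mathbb Eu^2,\qquad \kappa\beta=\mathbb E[Hw],\qquad \nu\alpha=\delta\,\mathbb E[Gu],\tag{1}$$
where
$$w=\operatorname{prox}_{r/\nu}(\beta H/\nu),\qquad u=\kappa^{-1}\big(\alpha G-\operatorname{prox}_{\kappa\ell}(\alpha G)\big).$$

### Known results

Bellec and Koriyama [2, Theorem 3.1] assume that:

- $\mathsf{loss}$ and $\mathsf{reg}$ are convex, Lipschitz and uniquely minimized at $0$;
- $\mathbb P(Z\ne0)>0$;
- either $\mathsf{reg}$ is differentiable, or it has finitely many kinks and $X$ is unbounded.

They prove that an associated convex potential has a unique minimizer, and that (1) has a unique solution if
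$$\delta<\delta_{\rm perfect}:=\frac{D_r}{(1-D_\ell)_+}.$$
Here $D_r=\inf_{t>0}\mathbb E\operatorname{dist}(H,t\partial r(0))^2$ and $D_\ell=\inf_{t>0}\mathbb E\operatorname{dist}(G,t\partial\ell(0))^2$. Above $\delta_{\rm perfect}$ they show that *some multiple* of the penalty gives exact recovery. This does not decide solvability for the given penalty.

Sharp results exist for special families. These include the Lasso [3], convex-constrained least squares [4], and unpenalized single-index models with a $C^1$ strictly convex loss [5]. Sufficient conditions are known for smooth multi-index problems [6]. Zhang, Louart, Tiomoko and Liao [7] recently proved existence and uniqueness for a related system that allows non-Gaussian designs and covers the logistic Lasso. Their argument uses a finite penalty uniquely minimized at zero, a Lipschitz loss functional, and a nondegenerate score. Sun, Cui and Liu [8] located the exact-recovery transition of penalized corrupted sensing at a fixed tuning parameter.

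### The criterion

From now on, $\mathsf{loss},\mathsf{reg}:\mathbb R\to(-\infty,\infty]$ are arbitrary proper closed convex functions, and the laws of $X,Z$ are arbitrary.

Let $I=I(X)$ and $J=J(Z)$ be closed, possibly empty, intervals. For $t\ge0$ define
$$\begin{aligned}
d_I(t)&=\big(\mathbb E\operatorname{dist}(tH,I)^2\big)^{1/2},&\omega_I(t)&=\sup\{\mathbb E[Hw]:\ w\in I\text{ a.s.},\ \mathbb Ew^2\le t^2\},\\
d_J(t)&=\big(\delta\,\mathbb E\operatorname{dist}(tG,J)^2\big)^{1/2},&\omega_J(t)&=\sup\{\delta\,\mathbb E[Gu]:\ u\in J\text{ a.s.},\ \delta\,\mathbb Eu^2\le t^2\}.
\end{aligned}$$
Here $w$ ranges over functions of $(X,H)$, $u$ ranges over functions of $(Z,G)$, and $\sup\emptyset=-\infty$. A star on a function denotes its convex conjugate. The conditions are:

- **(A1)** $\operatorname{prox}_r(0)$ and $\operatorname{prox}_\ell(0)$ are square integrable.
- **(A2)** Neither $\operatorname{dom}r$ nor $\operatorname{dom}\ell^*$ is almost surely a single point.
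- **(i)** $\omega_{\overline{\operatorname{dom}}\,r}(t)>d_{\overline{\operatorname{dom}}\,\ell}(t)$ for some $t\ge0$.
- **(ii)** $\omega_{\overline{\operatorname{dom}}\,\ell^*}(t)>d_{\overline{\operatorname{dom}}\,r^*}(t)$ for some $t\ge0$.
- **(iii)** $\omega_{\partial\ell(0)}(t)<d_{\partial r(0)}(t)$ for all $t\ge0$.
- **(iv)** $\omega_{\arg\min r}(t)<d_{\arg\min\ell}(t)$ for all $t\ge0$.

There are two scale-invariant exceptional cases:

- **(E)** Almost surely, $r(0),\ell(0)$ are finite and both $r-r(0)$ and $\ell-\ell(0)$ are positively homogeneous.
- **(E′)** Almost surely, both $r$ and $\ell$ are constant on their domains.

Under (A1), we add random constants to $r,\ell$ so that $r(\operatorname{prox}_r(0))$ and $\ell(\operatorname{prox}_\ell(0))$ are integrable. Define
$$\mathsf M(a)=\min\big\{\mathbb Er(w)+\delta\,\mathbb E\ell(v):\ \mathbb Ew^2\le a^2,\ (\delta\,\mathbb E(v-aG)^2)^{1/2}\le\mathbb E[Hw]\big\},\qquad a\ge0.$$
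In the setting of [2], this is their potential up to an additive constant [2, Lemma 3.3].

**Theorem 1.**

**(a)** Outside (E) and (E′), system (1) has a solution if and only if (A1), (A2) and (i)–(iv) hold. The solution is then unique.

**(b)** In case (E), a solution exists if and only if (A1) and (A2) hold and $\omega_{\partial\ell(0)}\le d_{\partial r(0)}$ on $[0,\infty)$, with equality at some point where $d_{\partial r(0)}>0$. In case (E′), the same holds with $\omega_{\operatorname{dom}r}$ and $d_{\operatorname{dom}\ell}$. In both cases a solution is never unique.

**(c)** Outside (E) and (E′), assume (A1), (A2), (i), (ii) and (iv). Then $\mathsf M$ has a unique minimizer $\alpha_*$. It equals the $\alpha$ of part (a) if (iii) holds, and $0$ otherwise.

Under the hypotheses of [2], the criterion reduces to (iii). Condition (iii) is strictly weaker than $\delta<\delta_{\rm perfect}$, and the set of $\delta$ satisfying it need not be an interval (Section 6). Theorem 2 extends part (a) to index models, and Theorem 3 transfers the results to the estimator.

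Lifting such systems to a Hilbert space is an idea of [9], developed in [2, 3, 5]. The cone $\mathcal K$ below and the use of equality in Cauchy–Schwarz adapt [2]. Our main additions are a symmetric treatment of the primal and dual problems, which produces an exhaustive list of obstructions, and a rigidity argument that needs no regularity.

## 2. A self-dual general model

Let $\xi,\zeta$ be random elements. Let $H\sim N(0,I_k)$ and $G\sim N(0,I_m)$ be independent of them. Let $r=r_\xi$ on $\mathbb R^k$ and $\ell=\ell_\zeta$ on $\mathbb R^m$ be random proper closed convex functions (normal integrands).

Let $\mathcal W$ be the space of square-integrable $\mathbb R^k$-valued functions of $(\xi,H)$. Let $\mathcal U$ be the space of square-integrable $\mathbb R^m$-valued functions of $(\zeta,G)$. Their inner products are
$$\langle w,w'\rangle=\tfrac1k\mathbb E[w\cdot w'],\qquad\langle u,u'\rangle=\tfrac\delta m\mathbb E[u\cdot u'].$$
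Let $\mathcal W_0,\mathcal U_0$ be the subspaces of functions of $\xi$ alone and of $\zeta$ alone. Fix:

- orthogonal projections $P$ on $\mathcal W$ and $Q$ on $\mathcal U$, with finite-dimensional kernels contained in $\mathcal W_0$ and $\mathcal U_0$;
- a bounded finite-rank operator $T:\mathcal W\to\mathcal U$ with $\operatorname{ran}T\subset\mathcal U_0$ and $\operatorname{ran}T^*\subset\mathcal W_0$.

In particular, $PH=H$ and $QG=G$.

A *solution* consists of $\alpha,\beta,\kappa,\nu>0$ and $(w,u)\in\mathcal W\times\mathcal U$ such that
$$\begin{gathered}
s:=\beta H-\nu Pw-T^*u\in\partial r(w),\qquad v:=\alpha G-\kappa Qu+Tw\in\partial\ell^*(u)\qquad\text{a.s.},\\
\alpha=\|Pw\|,\qquad\beta=\|Qu\|,\qquad\kappa\beta=\langle H,w\rangle,\qquad\nu\alpha=\langle G,u\rangle.
\end{gathered}\tag{2}$$

**Linear models** are those with $P=I$, $Q=I$, $T=0$. For $k=m=1$, (2) is (1). Taking $k=p$, $m=n$, $\delta=n/p$ gives the equations for non-separable losses and penalties. A design covariance $\Sigma$ is included by taking $r=\mathsf{reg}(x_0+\Sigma^{-1/2}\,\cdot\,)$. We prove Theorem 1 for all $k,m$, with $d,\omega,\mathsf M$ defined using the normalizations above.

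**Single-index models** have $k=m=1$, $\xi=X$ with $\mathbb EX^2=1$, and $\zeta=(U,Y)$, where $U\sim N(0,1)$ is the index and $Y$ is the response. Take $r=\mathsf{reg}$, $\ell=\ell_Y$, $\ker P=\mathbb RX$, $Q=I$ and $Tw=\langle X,w\rangle U$. Then (2) is a six-equation system of the type in [10]:
$$\begin{gathered}
w=\operatorname{prox}_{\mathsf{reg}/\nu}\big((\beta H+\gamma X)/\nu\big),\qquad \kappa u=\mu U+\alpha G-\operatorname{prox}_{\kappa\ell_Y}(\mu U+\alpha G),\\
\mu=\mathbb E[Xw],\qquad\alpha^2+\mu^2=\mathbb Ew^2,\qquad\kappa\beta=\mathbb E[Hw],\\
\nu\mu-\gamma=\delta\,\mathbb E[Uu],\qquad\beta^2=\delta\,\mathbb Eu^2,\qquad\nu\alpha=\delta\,\mathbb E[Gu].
\end{gathered}\tag{3}$$

**Duality.** System (2) is invariant under the exchange
$$(\mathcal W,H,P,r,T;\ \alpha,\nu,w,s)\ \longleftrightarrow\ (\mathcal U,G,Q,\ell^*,-T^*;\ \beta,\kappa,u,v).$$
The general arguments below do not use the values of $\|H\|$ and $\|G\|$, so each has a dual version.

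**Convex-analytic facts.** Under (A1), normalize $r,\ell$ as in Section 1 and put
$$R(w)=\tfrac1k\mathbb Er(w),\qquad L(v)=\tfrac\delta m\mathbb E\ell(v).$$
We use the following standard results [11, 12, 13].

- **(F1)** $R$ and $L$ are proper, closed and convex. Their conjugates are the integral functionals of $r^*$ and $\ell^*$. Subdifferentials and proximal maps of all four functionals are computed pointwise.
- **(F2)** The recession function of a proper closed convex $\phi$ is $\phi^\infty=\sup_{y\in\operatorname{dom}\phi^*}\langle y,\cdot\rangle$. It satisfies $\phi(x+x')\le\phi(x)+\phi^\infty(x')$.
- **(F3)** Let $C$ be weakly compact and convex, and let $D$ be convex. Then $\min_C\sup_D=\sup_D\min_C$ for real functions that are convex and weakly lower semicontinuous on $C$ and concave on $D$.
- **(F4)** The sum $\mathbb A$ of the subdifferential of a proper closed convex function and a bounded skew-adjoint operator is maximal monotone. Hence $\mathbb A+\varepsilon I$ is onto for $\varepsilon>0$, and the graph of $\mathbb A$ is sequentially weak–strong closed.

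For a random closed convex set $C$, let $\mathcal S(C)$ be its set of square-integrable selections. As $\varepsilon\downarrow0$, $\operatorname{prox}_{\varepsilon\phi}$ converges to the projection onto $\overline{\operatorname{dom}}\,\phi$. Thus (F1) gives
$$\overline{\operatorname{dom}}\,R=\mathcal S(\overline{\operatorname{dom}}\,r),\quad\text{and likewise for }R^*,L,L^*.\tag{4}$$

**Obstructions.** Define the convex cones
$$\begin{aligned}
\mathcal K&=\{(a,w,v):\ \|Pw\|\le a,\ \ e:=aG+Tw-v\in\operatorname{ran}Q,\ \ \|e\|\le\langle H,w\rangle\},\\
\mathcal K'&=\{(b,u,s):\ \|Qu\|\le b,\ \ e':=bH-T^*u-s\in\operatorname{ran}P,\ \ \|e'\|\le\langle G,u\rangle\}.
\end{aligned}$$
The four obstructions are:

- **(O1)** Some nonzero $(a,w,v)\in\mathcal K$ has $R^\infty(w)+L^\infty(v)\le0$.
- **(O1′)** Some nonzero $(b,u,s)\in\mathcal K'$ has $(L^*)^\infty(u)+(R^*)^\infty(s)\le0$.
- **(O2)** Some $c\in\ker P$ and $(b,u,s)\in\mathcal K'$ have $s\in\partial R(c)$ and $u\in\partial L(Tc)$.
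- **(O2′)** Some $c\in\ker Q$ and $(a,w,v)\in\mathcal K$ have $v\in\partial L^*(c)$ and $w\in\partial R^*(-T^*c)$.

Informally, they correspond to $\alpha=\infty$, $\beta=\infty$, $\alpha=0$ and $\beta=0$.

Call the model *rigid* if it and its dual have the following property: the only $(t,c)\in[0,\infty)\times\ker P$ for which, almost surely,
$$\partial r(x)\subset\partial r(tx+c)\ \text{ for all }x,\qquad\partial\ell(y)\subset\partial\ell(ty+Tc)\ \text{ for all }y,\tag{5}$$
is $(t,c)=(1,0)$.

**Theorem 2.** Conditions (A1) and (A2) are necessary for (2) to have a solution. If they hold and none of the four obstructions occurs, a solution exists. In a rigid model, absence of the obstructions is also necessary, and the solution is unique.

## 3. Four lemmas

Expanding the definitions gives, for $(a,w,v)\in\mathcal K$ and $(b,u,s)\in\mathcal K'$,
$$\langle s,w\rangle+\langle u,v\rangle=\big[b\langle H,w\rangle-\langle Qu,e\rangle\big]+\big[a\langle G,u\rangle-\langle Pw,e'\rangle\big]\ge0.\tag{6}$$
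Each bracket is nonnegative by Cauchy–Schwarz. A solution of (2) has $(\alpha,w,v)\in\mathcal K$ and $(\beta,u,s)\in\mathcal K'$, with $e=\kappa Qu$ and $e'=\nu Pw$, and both brackets vanish.

**Lemma 1.** Assume (A2). Let $\beta>0$, $\nu\ge0$, $c\in\mathcal W_0$ and $w\in\mathcal W$. If $\beta H+c-\nu w\in\partial r(w)$ a.s., then $\langle H,w\rangle>0$.

*Proof.* Put $\phi=r+\nu|\cdot|^2/2$ and $y=\beta H+c$. Then $w\in\partial\phi^*(y)$ a.s. Given $\xi$, the vector $y$ has a positive density, so the convex function $\phi^*$ is finite everywhere.

Let $H'$ be an independent copy of $H$, and define $y',w'$ from $(\xi,H')$. Then
$$2\beta\,\mathbb E[H\cdot w]=\mathbb E[(y-y')\cdot(w-w')].$$
The last integrand is the sum of the nonnegative quantity $\phi^*(y')-\phi^*(y)-w\cdot(y'-y)$ and the same quantity with primed and unprimed variables exchanged.

If the expectation is zero, both quantities vanish a.s. By Fubini and continuity, $\phi^*$ is then a.s. affine. Hence $\operatorname{dom}r=\operatorname{dom}\phi$ is a.s. a point, contradicting (A2). ∎

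**Lemma 2.** Suppose a solution of (2) satisfies $s\in\partial r(tw+c)$ and $u\in\partial\ell(tv+Tc)$ a.s., for some $t\ge0$ and $c\in\ker P$. Then (5) holds a.s.

*Proof.* We have $s+\nu w=\beta H+c_1$ with $c_1\in\mathcal W_0$. The map $(x,y)\mapsto y+\nu x$ is a homeomorphism from the graph of $\partial r$ onto $\mathbb R^k$, with inverse given by the proximal map. Thus, given $\xi$, the support of $(w,s)$ is the whole graph.

The condition $y\in\partial r(tx+c)$ is closed in $(x,y)$, so it holds on the whole graph. The argument for $\ell$ is the same, since $v+\kappa u-\alpha G\in\mathcal U_0$. ∎

**Lemma 3.** Let $\phi$ be proper, closed and convex on $\mathbb R^k$, and let $t\ge0$. Suppose $\partial\phi(x)\subset\partial\phi(tx+c)$ for all $x$.

- If $t\ne1$, then $\phi(\bar x+\cdot)-\phi(\bar x)$ is the support function of $\partial\phi(\bar x)$, where $\bar x=c/(1-t)$.
- If $t=1$, $c\neq0$ and $k=1$, then $\phi$ is affine.

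*Proof.* For $t>0$, the image of the graph of $\partial\phi$ under $(x,y)\mapsto(tx+c,y)$ is maximal monotone and is contained in the graph. It therefore equals the graph.

If $t\neq1$, iterate this map or its inverse, whichever contracts towards $\bar x$. Closedness of the graph gives $\partial\phi(x)\subset\partial\phi(\bar x)$ for all $x$. For $t=0$ this inclusion is the hypothesis. So every tangent affine minorant of $\phi$ touches $\phi$ at $\bar x$. Since $\phi$ is the supremum of these minorants, the first claim follows.

In the second case the graph is monotone and periodic, hence a horizontal line. ∎

Conversely, a support function satisfies $\partial\phi(x)\subset\partial\phi(tx)$ for all $t\ge0$. Also, $\phi^*$ is a support function plus a constant exactly when $\phi$ is constant on its domain. Therefore **a linear model is rigid exactly when neither (E) nor (E′) holds.**

For $x=(a,w)$ and $y=(b,u)$, define the bounded bilinear form
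$$B(x,y)=\langle u,Tw\rangle+a\langle G,u\rangle-b\langle H,w\rangle.$$
Duality exchanges its arguments and changes its sign.

**Lemma 4.** Let $\phi$ be proper, closed and convex on $\mathcal U$, and let $\|Pw\|\le a$. With the convention $\min\emptyset=\infty$,
$$\sup_{(b,u):\ \|Qu\|\le b}\big[B((a,w),(b,u))-\phi^*(u)\big]=\min\{\phi(v):(a,w,v)\in\mathcal K\}.$$

*Proof.* If $\langle H,w\rangle<0$, both sides are $+\infty$. Otherwise $b=\|Qu\|$ is optimal. Put $E=\{e\in\operatorname{ran}Q:\|e\|\le\langle H,w\rangle\}$. By (F3), the left side is
$$\sup_{u\in\operatorname{dom}\phi^*}\ \min_{e\in E}\big[\langle u,aG+Tw-e\rangle-\phi^*(u)\big]=\min_{e\in E}\phi(aG+Tw-e).\qquad∎$$

## 4. Proof of Theorem 2

**Step 1: (A1) and (A2) are necessary.** A solution has $w=\operatorname{prox}_r(w+s)$ and $v=\operatorname{prox}_\ell(v+u)$. Proximal maps are 1-Lipschitz, so (A1) follows.

If $\operatorname{dom}r$ were a.s. a point, then $w\in\mathcal W_0$ and $\kappa\beta=\langle H,w\rangle=0$, which is impossible. Duality gives the other half of (A2).

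**Step 2: a pair with zero duality gap.** Assume (A1), and that neither (O1) nor (O1′) occurs. We show that there are $(\alpha,w,v)\in\mathcal K$ and $(\beta,u,s)\in\mathcal K'$ with
$$R(w)+L(v)+R^*(s)+L^*(u)=0.\tag{7}$$

Let $f(a,w)=R(w)$ if $\|Pw\|\le a$, and $+\infty$ otherwise. Let $g(b,u)=L^*(u)$ if $\|Qu\|\le b$, and $+\infty$ otherwise. Both are proper, closed and convex. Apply (F4) to
$$\mathbb A(x,y)=\big(\partial f(x)+B(\cdot,y),\ \partial g(y)-B(x,\cdot)\big).$$
For each $j\ge1$ there is $z_j=(x_j,y_j)$ with $-z_j/j\in\mathbb Az_j$. Adding the two subgradient inequalities gives, for every $z=(x,y)\in\operatorname{dom}f\times\operatorname{dom}g$,
$$f(x_j)+g(y_j)+B(x_j,y)-B(x,y_j)\le f(x)+g(y)+\frac{\langle z_j,z-z_j\rangle}{j}\le f(x)+g(y)+\frac{\|z\|^2}{4}.\tag{8}$$

Suppose $\|z_j\|\to\infty$. Along a subsequence, $z_j/\|z_j\|$ converges weakly to some $(\bar x,\bar y)=((\bar a,\bar w),(\bar b,\bar u))$, with $\|P\bar w\|\le\bar a$ and $\|Q\bar u\|\le\bar b$.

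Whenever $\|Pw\|\le a$ and $\|Qu\|\le b$, we have
$$\|z\|^2\le2a^2+2b^2+\|(I-P)w\|^2+\|(I-Q)u\|^2.$$
The right side is weakly continuous, because $I-P$ and $I-Q$ have finite rank. Hence $(\bar x,\bar y)\ne0$.

In (8), use the bounds $f(x_j)\ge\langle s,w_j\rangle-R^*(s)$ and $g(y_j)\ge\langle v,u_j\rangle-L(v)$, for $s\in\operatorname{dom}R^*$ and $v\in\operatorname{dom}L$. Divide by $\|z_j\|$, pass to the limit, and take the supremum over $s,v,x,y$. This gives
$$\Big[R^\infty(\bar w)+\sup_{y\in\operatorname{dom}g}B(\bar x,y)\Big]+\Big[(L^*)^\infty(\bar u)+\sup_{x\in\operatorname{dom}f}\big(-B(x,\bar y)\big)\Big]\le0.$$

The conjugate of $L^\infty$ is the indicator of $\overline{\operatorname{dom}}\,L^*$. By Lemma 4 and continuity of $B$, the first bracket equals
$$\min\{R^\infty(\bar w)+L^\infty(v):(\bar a,\bar w,v)\in\mathcal K\}.$$
This is zero if $\bar x=0$. It is strictly positive otherwise, since (O1) does not occur. The dual statement holds for the second bracket. As $(\bar x,\bar y)\neq0$, we have a contradiction.

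So $(z_j)$ has a bounded subsequence. By (F4), a weak cluster point $(x,y)=((\alpha,w),(\beta,u))$ of that subsequence is a zero of $\mathbb A$. Thus $y$ maximizes $B(x,\cdot)-g$, and $x$ maximizes $-B(\cdot,y)-f$. Lemma 4 and its dual give $v,s$ with $(\alpha,w,v)\in\mathcal K$, $(\beta,u,s)\in\mathcal K'$ and
$$L(v)=B(x,y)-L^*(u),\qquad R^*(s)=-B(x,y)-R(w).$$
Adding these proves (7).

**Step 3: from zero gap to a solution.** Take any $(\alpha,w,v)\in\mathcal K$ and $(\beta,u,s)\in\mathcal K'$ satisfying (7). By Fenchel–Young and (6),
$$0=R(w)+R^*(s)+L(v)+L^*(u)\ge\langle s,w\rangle+\langle u,v\rangle\ge0.$$
Hence $s\in\partial R(w)$, $u\in\partial L(v)$, and both brackets in (6) vanish.

If $\alpha=0$, then $w\in\ker P$, so $\langle H,w\rangle=0$, $e=0$ and $v=Tw$. This is (O2). Dually, $\beta=0$ gives (O2′).

Suppose $\alpha,\beta>0$ and (A2) holds. Set $\kappa=\langle H,w\rangle/\beta\ge0$ and $\nu=\langle G,u\rangle/\alpha\ge0$. If $\kappa=0$, then $e=0$. If $\kappa>0$, equality in the first bracket gives $\|Qu\|=\beta$ and $e=\kappa Qu$. So $e=\kappa Qu$ in either case, and dually $e'=\nu Pw$. These are the two inclusions in (2).

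Lemma 1, with $c=\nu(I-P)w-T^*u$, now gives $\kappa>0$. Its dual gives $\nu>0$. Consequently $\|Qu\|=\beta$ and $\|Pw\|=\alpha$, so (2) holds. This proves existence.

**Step 4: uniqueness.** Assume rigidity and fix a solution. We claim that $(\alpha,w,v)$ is the unique minimizer of $R+L$ on $\mathcal K$.

Since $\langle s,w\rangle+\langle u,v\rangle=0$, every $(a,w',v')\in\mathcal K$ satisfies
$$R(w')+L(v')-R(w)-L(v)\ge\langle s,w'\rangle+\langle u,v'\rangle\ge0.\tag{9}$$
Suppose the left side is zero. Equality in the first inequality gives $s\in\partial R(w')$ and $u\in\partial L(v')$.

Put $t=a/\alpha$. The second bracket of (6) is $\nu(a\alpha-\langle Pw',Pw\rangle)$. Its vanishing gives $Pw'=tPw$. Thus $w'=tw+c$ with $c\in\ker P$, and $\langle H,w'\rangle=t\kappa\beta$. Vanishing of the first bracket then gives $aG+Tw'-v'=t\kappa Qu$, that is, $v'=tv+Tc$.

Lemma 2 and rigidity force $(t,c)=(1,0)$, proving the claim. So $(\alpha,w,v)$ is the same for all solutions. By duality so is $(\beta,u,s)$, and then so are $\kappa$ and $\nu$.

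**Step 5: a solution excludes the obstructions.** Continue to assume rigidity and the existence of a solution. Under (O1), adding the nonzero element of $\mathcal K$ to $(\alpha,w,v)$ gives a second minimizer, by (F2).

Under (O2), with witnesses $c$ and $(b,u_0,s_0)$, the point $(0,c,Tc)$ lies in $\mathcal K$. By (6), $\langle s_0,c\rangle+\langle u_0,Tc\rangle=0$. The argument for (9) then shows that $(0,c,Tc)$ is a minimizer, although $\alpha>0$.

Both conclusions contradict Step 4. Duality excludes (O1′) and (O2′). ∎

## 5. Proof of Theorem 1

For a set $C$ on the loss side, $d_C(t)=\operatorname{dist}(tG,\mathcal S(C))$. Also, $\omega_C(t)$ is the supremum of $\langle G,\cdot\rangle$ over the elements of $\mathcal S(C)$ of norm at most $t$. Both are attained when finite. As a function on $\mathbb R$, $d_C$ is convex and even, so it is nondecreasing on $[0,\infty)$. The same statements hold on the penalty side.

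**(a)** In a linear model, (O2) says that there are $u\in\mathcal S(\partial\ell(0))$, $s\in\mathcal S(\partial r(0))$ and $b\ge\|u\|$ with $\|bH-s\|\le\langle G,u\rangle$. This is exactly the failure of (iii). Dually, (O2′) is the failure of (iv).

A nonzero element of $\mathcal K$ has $a>0$, so in (O1) we may take $a=1$. By Lemma 4, (F2), (F3) and (4),
$$\begin{aligned}
\min_{(1,w,v)\in\mathcal K}\big[R^\infty(w)+L^\infty(v)\big]
&=\min_{\|w\|\le1}\ \sup_{s,u,b}\big[\langle s-bH,w\rangle+\langle G,u\rangle\big]\\
&=\sup_{s,u,b}\big[\langle G,u\rangle-\|bH-s\|\big]\\
&=\sup_{b\ge0}\big[\omega_{\overline{\operatorname{dom}}\,\ell^*}(b)-d_{\overline{\operatorname{dom}}\,r^*}(b)\big].
\end{aligned}$$
Here $s\in\overline{\operatorname{dom}}\,R^*$, $u\in\overline{\operatorname{dom}}\,L^*$ and $b\ge\|u\|$. Thus (O1) is the failure of (ii). Dually, (O1′) is the failure of (i). The model is rigid, so Theorem 2 applies.

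**(b)** By duality it suffices to treat (E). Put $C=\partial\ell(0)$ and $D=\partial r(0)$. Up to constants, $\ell$ and $r$ are the support functions of $C$ and $D$.

Suppose a solution exists. Then (A1) and (A2) hold, $u\in\mathcal S(C)$ and $s\in\mathcal S(D)$. Let $(b,u',s')\in\mathcal K'$ with $u'\in\mathcal S(C)$ and $s'\in\mathcal S(D)$. Monotonicity of subdifferentials gives
$$\langle s',w\rangle+\langle u',v\rangle\le\langle s,w\rangle+\langle u,v\rangle=0.$$
So the second bracket in (6) vanishes, and $\alpha\langle G,u'\rangle=\langle w,bH-s'\rangle\le\alpha\|bH-s'\|$. This rules out $\omega_C(b)>d_D(b)$. Moreover,
$$\omega_C(\beta)\ge\langle G,u\rangle=\nu\alpha=\|\beta H-s\|\ge d_D(\beta).$$
Equality therefore holds at $\beta$, with positive value $\nu\alpha$. Finally, $(t\alpha,\beta,t\kappa,\nu/t)$ with $(tw,u)$ is a solution for every $t>0$.

Conversely, assume (A1), (A2), $\omega_C\le d_D$ and $\omega_C(b)=d_D(b)>0$. Let $u$ attain $\omega_C(b)$, and put $\beta=\|u\|\in(0,b]$. Then
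$$d_D(\beta)\le d_D(b)=\langle G,u\rangle\le\omega_C(\beta)\le d_D(\beta).$$
Let $\nu$ be this common value, and let $s$ be the projection of $\beta H$ onto $D$. Set
$$w=(\beta H-s)/\nu,\qquad\alpha=1,\qquad\kappa=\langle H,w\rangle/\beta.$$
Then $\|w\|=1$ and $s\in\partial r(w)$, and $\kappa>0$ by Lemma 1.

The function $u'\mapsto\langle G,u'\rangle-\big\|\|u'\|H-s\big\|$ is nonpositive on $\mathcal S(C)$ and vanishes at $u$. Its gradient at $u$ is $G-\kappa u$, which is therefore normal to $\mathcal S(C)$ at $u$. This says $G-\kappa u\in\partial\ell^*(u)$ a.s., so (2) holds.

**(c)** Step 2 gives a pair satisfying (7). By Fenchel–Young and (6), $R+L\ge-R^*(s)-L^*(u)$ on $\mathcal K$. So the minimum over $\mathcal K$ is attained, and every minimizer satisfies (7) with the same $(\beta,u,s)$.

By (iv) and Step 3, $\beta>0$, and any minimizer with $a>0$ yields a solution. If (iii) fails, there is no solution, so every minimizer has $a=0$. If (iii) holds, apply part (a) and Step 4. ∎

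## 6. Consequences

**Corollary 1.** Let $\mathsf{loss},\mathsf{reg}:\mathbb R\to\mathbb R$ be convex and uniquely minimized at $0$. Assume (A1) and $\mathbb P(X\ne0)+\mathbb P(Z\ne0)>0$. Then $\mathsf M$ has a unique minimizer. System (1) has a solution, necessarily unique, if and only if (iii) holds. Moreover, $\delta(1-D_\ell)_+<D_r$ implies (iii).

We have $|\operatorname{prox}_\ell(0)|\le\min(|Z|,\operatorname{Lip}(\mathsf{loss}))$, and similarly for $r$. So (A1) holds if, on each side, the function is Lipschitz or the variable is square integrable. In particular, Corollary 1 contains [2, Theorem 3.1].

*Proof.* Condition (A2) is clear, and (E′) is impossible. Under (E), the functions $r,\ell$, being bounded below, would be minimized at $0$. This would force $X=Z=0$ a.s.

Condition (i) reads $t>0$ for some $t$, so it holds.

For (ii), both conjugate domains contain a fixed interval $[-c,c]$ with $c>0$. Taking $u=t\delta^{-1/2}\operatorname{sign}G$ shows that the left side of (ii) is at least $t\sqrt{2\delta/\pi}$ for small $t$. The right side is at most $\|(t|H|-c)_+\|=o(t)$.

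In (iv), the left side is $0$ if $t^2\ge\mathbb EX^2$, and $-\infty$ otherwise. The right side is $(\delta t^2+\delta\,\mathbb EZ^2)^{1/2}$. So (iv) holds, and Theorem 1 applies.

Finally, suppose (iii) fails, with witnesses $(b,u,s)$ as in Section 5. If $b=0$, then $u=s=0$, which forces $X=Z=0$. So $b>0$, and $\|bH-s\|^2\ge b^2D_r$. Minimizing $\mathbb E(G-tu)^2$ over $t>0$ gives $(\mathbb E[Gu])_+^2\le(1-D_\ell)_+\mathbb Eu^2$. Hence
$$b^2D_r\le\langle G,u\rangle^2\le\delta(1-D_\ell)_+b^2.\qquad∎$$

**Example: no single threshold in $\delta$ describes solvability.** Take
$$\mathsf{loss}=|\cdot|,\qquad\mathsf{reg}=0.1\,|\cdot|,\qquad\mathbb P(Z\ne0)=\tfrac12,\qquad\mathbb P(X\ne0)=10^{-7}.$$
With $X$ unbounded, the hypotheses of [2] hold. Write $\omega=\omega_{\partial\ell(0)}$ and $d=d_{\partial r(0)}$. Then
$$d(b)^2=10^{-7}(b^2+0.01)+(1-10^{-7})\,\mathbb E(b|H|-0.1)_+^2,\qquad b-0.1\le d(b)\le\sqrt{b^2+0.01}.$$
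Choosing $u=\operatorname{sign}Z$ on $\{Z\ne0\}$ and $u=\operatorname{sign}G$ elsewhere gives $\omega(\sqrt\delta)\ge\delta/\sqrt{2\pi}$.

- At $\delta=10^{-4}$, the bound $\mathbb E(|H|-t)_+^2\le e^{-t^2/2}$ gives $d(\sqrt\delta)^2\le1.01\cdot10^{-9}+10^{-4}e^{-50}<\delta^2/(2\pi)$. There is **no solution**.
- At $\delta=1/2$, every admissible $u$ has $\|u\|\ge1/2$, so $\omega(b)=-\infty$ for $b<1/2$. For $b\ge1/2$, $\omega(b)\le b/\sqrt2<0.8b\le d(b)$. There is a **unique solution**.
- For $\delta\ge7$, $d(\sqrt\delta)^2\le\delta+0.01<\delta^2/(2\pi)$. There is again **no solution**.

The first case shows $\delta_{\rm perfect}\le10^{-4}$. The second then shows that $\delta<\delta_{\rm perfect}$ is not necessary. By Theorem 3 below, exact recovery holds in the first and third cases, while the limiting risk is positive in the second.

**Corollary 2 (single-index models).** Let $\mathsf{reg}:\mathbb R\to\mathbb R$ be convex and uniquely minimized at $0$. Let each $\ell_y$ be finite, convex, bounded below and nonconstant, with $\mathbb E\operatorname{prox}_{\ell_Y}(0)^2<\infty$. Suppose that, for each $\mu\in\mathbb R$, the derivative $\ell_Y'(\mu U)$ exists a.s. and is not a.s. zero. Then the model is rigid, and (3) has a unique solution for every $\delta>0$.

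For labels in $\{\pm1\}$ with any link, this covers the logistic loss (compare [7]), the hinge loss, and the non-Lipschitz exponential and squared hinge losses.

*Proof.* No $\ell_y$ is affine, so (A2) holds. Condition (A1) is immediate.

By Lemma 3, a nontrivial relation (5) would make $\ell_Y$ affine, or positively homogeneous about $\mu U$ for some $\mu$. In the latter case, differentiability at $\mu U$ again makes it affine. A nontrivial dual relation would make $\ell_Y$ constant. So the model is rigid. We now exclude each obstruction, using (4).

*(O1).* We have $R^\infty(w)\ge c\,\mathbb E|w|$ for some $c>0$. Also $L^\infty\ge0$, because $0\in\operatorname{dom}\ell_Y^*$. So a witness has $w=0$ and $v=aG$ with $a>0$. But the projection $u$ of $G$ onto $\overline{\operatorname{dom}}\,\ell_Y^*$ gives $L^\infty(G)\ge\langle G,u\rangle>0$.

*(O1′).* The domains of $R$ and $L$ are dense, so a witness has $u=s=0$. Then $b=0$ as well.

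*(O2).* A witness has $c=\mu X$ and $u=\ell_Y'(\mu U)\neq0$. Thus $b>0$ and $\langle G,u\rangle=0$, so $bH-T^*u\in\partial\mathsf{reg}(\mu X)$ a.s. Given $X$, the right side is bounded and the left side is not.

*(O2′).* A witness has $w=0$ and $aG\in\arg\min\ell_Y$ a.s. If $a>0$, then $\ell_Y$ is constant. If $a=0$, then $\ell_Y'(0)=0$ a.s. Both are excluded. ∎

## 7. The solution describes the estimator

Take $k=m=1$ and $n/p\to\delta$. Draw independent samples $(\xi_j,H_j)_{j\le p}$ and $(\zeta_i,G_i)_{i\le n}$. Equip both $\mathbb R^p$ and $\mathbb R^n$ with $\langle x,y\rangle=x\cdot y/p$. Boldface denotes evaluation on the sample, so $\mathbf w=(w(\xi_j,H_j))_j$. "W.h.p." means with probability tending to one.

Let $P_n$ project onto $\{\mathbf c:c\in\ker P\}^\perp$, and define $Q_n$ similarly. Write $T=\sum_l\psi_l\langle\chi_l,\cdot\rangle$ with $\psi_l\in\mathcal U_0$ and $\chi_l\in\mathcal W_0$. Let $T_n$ be a function of $(\xi_j),(\zeta_i)$ whose operator-norm distance to $\sum_l\boldsymbol\psi_l\langle\boldsymbol\chi_l,\cdot\rangle$ is $o_{\mathbb P}(1)$. For an independent matrix $W$ with i.i.d. $N(0,1/p)$ entries, put
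$$A_n=T_n+Q_nWP_n,\qquad F_n(x)=R_n(x)+L_n(A_nx),$$
where $R_n(x)=p^{-1}\sum_jr_{\xi_j}(x_j)$ and $L_n(v)=p^{-1}\sum_i\ell_{\zeta_i}(v_i)$.

In the linear model, $A_n=-A$, and the minimizers of $F_n$ are the errors $\hat x-x_0$. The single-index model is included with index $\mathbf U=A\bar x$, where $\bar x=\mathbf X/\|\mathbf X\|$. Indeed, $A=\mathbf U\langle\bar x,\cdot\rangle+AP_n$, and the two terms are independent given $\mathbf X$.

**Theorem 3.**

**(a)** Suppose the model is rigid and (2) has a solution. Then $F_n$ has a minimizer w.h.p. Uniformly over its minimizers $x$, in probability,
$$\|P_nx\|\to\alpha,\qquad\langle\mathbf c,x\rangle\to\langle c,w\rangle\quad\text{for each }c\in\ker P.$$

**(b)** Under the hypotheses of Theorem 1(c), a minimizer exists w.h.p., and $p^{-1}|\hat x-x_0|^2\to\alpha_*^2$ in probability, uniformly over minimizers. This includes $\alpha_*=0$.

**(c)** In a linear model, if $\omega_{\partial\ell(0)}(b)>d_{\partial r(0)}(b)$ for some $b$, then $x_0$ is the unique minimizer w.h.p.

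Part (c) is close to the recovery result of [8] and is included for completeness.

### A comparison lemma

We use Gordon's inequality [14] in the form of [15], applied to the projected vectors $P_nx,Q_ny$. Condition on $(\xi_j),(\zeta_i)$. For nonempty compact $S_1,S_2$ and continuous $\psi$,
$$\begin{aligned}
&\mathbb P\Big(\min_{x\in S_1}\max_{y\in S_2}\big[\langle Q_ny,WP_nx\rangle+\psi(x,y)\big]<t\Big)\\
&\quad\le2\,\mathbb P\Big(\min_{x\in S_1}\max_{y\in S_2}\big[\|P_nx\|\langle\mathbf G,Q_ny\rangle-\|Q_ny\|\langle\mathbf H,P_nx\rangle+\psi(x,y)\big]\le t\Big).
\end{aligned}\tag{10}$$

Put $\Psi_n(x,y)=R_n(x)+\langle y,A_nx\rangle-L_n^*(y)$, so that $F_n=\sup_y\Psi_n(\cdot,y)$.

Let $\Theta=[0,\infty)\times\ker P$, with $|(a,c)|^2=a^2+\|c\|^2$. Define $\theta_n(x)=(\|P_nx\|,c)$, where $\mathbf c=(I-P_n)x$. By the law of large numbers, $\theta_n$ is well defined w.h.p., and $|\theta_n(x)|/\|x\|\to1$ uniformly in $x\ne0$.

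For $(u',s')\in\operatorname{dom}L^*\times\operatorname{dom}R^*$, put $q=s'+T^*u'-\|Qu'\|H$ and
$$\Lambda((a,c);u',s')=-R^*(s')-L^*(u')+\langle q,c\rangle+a\big(\langle G,u'\rangle-\|Pq\|\big).$$

**Lemma 5.** Assume (A1). Let $\Theta_0\subset\Theta$ be compact. Suppose finitely many pairs $(u_l,s_l)$ with $\|u_l\|<\rho$ satisfy $\max_l\Lambda(\theta;u_l,s_l)>t$ on $\Theta_0$. Then, w.h.p.,
$$\sup_{\|y\|\le\rho}\Psi_n(x,y)\ge t\quad\text{for all }x\text{ with }\theta_n(x)\in\Theta_0.$$

*Proof.* Apply (10) with $\psi(x,y)=R_n(x)+\langle y,T_nx\rangle-L_n^*(y)$ and
$$S_1=\{x:\theta_n(x)\in\Theta_0,\ R_n(x)\le N\},\qquad S_2=\{y:\|y\|\le\rho,\ L_n^*(y)\le1+\max_lL^*(u_l)\}.$$
These sets are compact. The function $\psi$ is continuous on their product, because a closed convex function of one variable is continuous relative to its domain. W.h.p., $S_2$ contains every $\mathbf u_l$.

By the law of large numbers, sampling fixed elements preserves inner products and commutes with $P,Q,T^*$, up to $o_{\mathbb P}(1)$. Also $R_n^*(\mathbf s_l)\to R^*(s_l)$ and $L_n^*(\mathbf u_l)\to L^*(u_l)$.

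In the objective on the right of (10), take $y=\mathbf u_l$ and use $R_n(x)\ge\langle\mathbf s_l,x\rangle-R_n^*(\mathbf s_l)$. Writing $\theta_n(x)=(a,c)$, the objective is at least
$$-R^*(s_l)-L^*(u_l)+\langle\mathbf q_l,x\rangle+a\langle G,u_l\rangle-o_{\mathbb P}(1).$$
Moreover, $\langle\mathbf q_l,x\rangle\ge\langle q_l,c\rangle-a\|Pq_l\|-o_{\mathbb P}(1)$. So the objective is at least $\Lambda(\theta_n(x);u_l,s_l)-o_{\mathbb P}(1)$.

The errors are uniform over $\theta_n(x)\in\Theta_0$ and do not depend on $N$. Hence the right side of (10) tends to zero uniformly in $N$. The events on the left increase with $N$, so letting $N\to\infty$ finishes the proof. ∎

### Proof of Theorem 3

**(a)** Put $V=R(w)+L(v)=-R^*(s)-L^*(u)$ and $\theta_*=(\alpha,(I-P)w)$. At $(u,s)$ we have $q=-\nu Pw$, so $\Lambda(\theta;u,s)=V$ for all $\theta$.

We claim that for every $\theta=(a,c)\ne\theta_*$, some $(u',s')$ within distance $1$ of $(u,s)$ has $\Lambda(\theta;u',s')>V$.

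Otherwise $(u,s)$ is a local maximizer of $\Lambda(\theta;\cdot)$. The function $\Lambda+R^*+L^*$ is differentiable there, since $Qu\ne0$ and $Pq\ne0$. With $t=a/\alpha$, its gradients in $s'$ and $u'$ are
$$w'=c+tPw,\qquad v'=aG+Tw'-t\kappa Qu=tv+T(w'-tw).$$
Local maximality gives $w'\in\partial R^*(s)$ and $v'\in\partial L^*(u)$. Since $w'-tw\in\ker P$, Lemma 2 and rigidity give $t=1$ and $w'=w$. Thus $\theta=\theta_*$, proving the claim.

Fix $\rho=\max(\|w\|,\|u\|)+2$ and $\varepsilon\in(0,1/2)$. Let
$$\Theta_0=\{\theta\in\Theta:|\theta|\le2\rho,\ |\theta-\theta_*|\ge\varepsilon\}.$$
By the claim and compactness, Lemma 5 applies on $\Theta_0$ with $t=V+2\eta$, for some $\eta>0$. The dual of Lemma 5, applied with the single pair $(w,v)$, gives w.h.p.
$$\sup_{\|y\|\le\rho}\ \inf_{\|x\|\le\rho}\Psi_n(x,y)\le V+\eta.$$

W.h.p. the two balls of radius $\rho$ contain $\mathbf w\in\operatorname{dom}R_n$ and $\mathbf u\in\operatorname{dom}L_n^*$. Then $\Psi_n$ has a saddle point $(\tilde x,\tilde y)$ on their product. This follows from (F4) as in Step 2, with boundedness now automatic.

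The saddle value is at most $V+\eta$. So every such saddle point satisfies $|\theta_n(\tilde x)-\theta_*|<\varepsilon$, and hence $\|\tilde x\|<\rho-1$. Dually, $\|\tilde y\|<\rho-1$. By convexity and concavity, $(\tilde x,\tilde y)$ is a global saddle point, so $\tilde x$ minimizes $F_n$.

If $x$ is another minimizer, then $(x,\tilde y)$ is also a global saddle point. If $\|x\|\le\rho$, the same bounds therefore apply to $x$. The set of minimizers is convex and contains no point with $\rho-1\le\|x\|\le\rho$, so none lies outside the ball. Since $\varepsilon$ is arbitrary, (a) follows.

**(b)** For $\alpha_*>0$, use (a). Suppose $\alpha_*=0$ and fix $\varepsilon>0$. By Lemma 4 and (F3),
$$\mathsf M(0)<\mathsf M(\varepsilon)=\sup_{s,u,\ b\ge\|u\|}\big[-R^*(s)-L^*(u)+\varepsilon\big(\langle G,u\rangle-\|bH-s\|\big)\big].$$

We may take $b=\|u\|$, by a Gaussian averaging also used in [2]. If $b>\|u\|$, set $\vartheta=\|u\|/b$. With $H'$ an independent copy of $H$, replace $b$ by $\vartheta b$ and $s$ by
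$$\mathbb E\big[s(\xi,\vartheta H+\sqrt{1-\vartheta^2}\,H')\mid\xi,H\big].$$
By Jensen's inequality, neither $R^*(s)$ nor $\|bH-s\|$ increases.

Thus $\Lambda(\varepsilon;u,s)>t>\mathsf M(0)$ for some $u,s,t$. Lemma 5 gives $F_n\ge t$ on the sphere $\|x\|=\varepsilon$ w.h.p., whereas $F_n(0)\to\mathsf M(0)$. By convexity and lower semicontinuity, minimizers exist and all lie inside that sphere.

**(c)** Choose $u\in\mathcal S(\partial\ell(0))$ with $\|u\|\le b$ and
$$\langle G,u\rangle>d_{\partial r(0)}(b)\ge d_{\partial r(0)}(\|u\|).$$
Let $s$ be the projection of $\|u\|H$ onto $\partial r(0)$.

Replace $r,\ell$ by the support functions of $\partial r(0),\partial\ell(0)$. These satisfy (A1) and our normalization, since the sets have square-integrable selections. The resulting objective $\tilde F_n$ is positively homogeneous, and $F_n-F_n(0)\ge\tilde F_n$.

In this new model, $\Lambda(1;u,s)=\langle G,u\rangle-d_{\partial r(0)}(\|u\|)>0$. By Lemma 5, $\tilde F_n>0$ on the unit sphere w.h.p. Hence $0$ is the unique minimizer of $F_n$. ∎
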